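# Growth of Sobolev norms in integrable quantum systems with separatrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a $\langle t\rangle^\varepsilon$ bound on the Sobolev norms for the Schrödinger equation with a smooth time-dependent potential on every closed real analytic surface whose geodesic flow has a nonconstant analytic first integral. We assume neither global action variables, nor steepness, nor quantum integrability, and the singular fibres may be degenerate. The result covers the triaxial ellipsoid, and the method also covers the asymmetric rigid body. Perturbations of small positive order are allowed. On tori of revolution we find the critical order: the bound holds for all perturbations of order less than 1, while each order greater than 1 admits polynomial growth. The upper bounds come from an abstract theorem which turns a power saving in a joint Weyl law into almost conservation of the energy.

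## 1. Introduction

We study the equation
$$
i\dot\psi=(H_0+V(t))\psi \tag{1.1}
$$
on a closed manifold. Here $H_0$ is the Laplace operator, and $V(t)$ is a family of symmetric pseudodifferential operators of order $b$, bounded in time with all its derivatives. We ask when the propagator satisfies
$$
\|\mathcal U(t,t_0)\psi\|_s\le C_{s,\varepsilon}\langle t-t_0\rangle^{\varepsilon}\|\psi\|_s\qquad\text{for all } s,\varepsilon>0. \tag{1.2}
$$

Bambusi and Langella [BL] proved (1.2) for all $b<2$ when $H_0$ is a steep function of globally defined quantum actions. This hypothesis excludes integrable systems with a separatrix, such as the ellipsoid, the torus of revolution and the Euler top. Separatrices are also where classical instability starts, so it is not clear whether integrability alone should imply (1.2).

We answer this question for analytic surfaces. **On a closed real analytic surface, analytic integrability of the geodesic flow implies (1.2) for every smooth potential**, and for all perturbations of order $b<b_0$, where $b_0>0$ depends on the surface (Theorem 3.1).

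A restriction on the order is unavoidable. On a torus of revolution, (1.2) holds for every $b<1$ and fails for every $b>1$ (Theorem 3.4). So a single separatrix lowers the critical order from 2 to 1.

The proof of Theorem 3.1 needs no quantum normal form at the singular fibres. We quantize the first integral as an operator $A$ which almost commutes with $H_0$. After averaging, the perturbation only couples nearby points of the plane of the spectral parameters of $(A,H_0)$. The energy is almost conserved if, at each dyadic scale, some curve crosses this plane and avoids the states.

We find such a curve, a staircase, by the pigeonhole principle. It suffices that each square in some horizontal strip contain fewer states than the length of its side, by a power of the frequency. This is a weak form of Weyl's law with a power saving. The singular fibres enter only through the small volume of their neighbourhoods.

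We close with the relation to earlier work. The bound (1.2) is due to Bourgain [Bo] on standard tori. It was extended to other flat tori in [De, BM, BLM], to Zoll manifolds in [De, MR, BGMR], to surfaces of revolution with a single equator in [De], and to globally integrable systems in [BL]. As far as we know, it was not known on any surface with a hyperbolic closed geodesic.

The normal form of Section 4 is a variant of the adiabatic argument for growing spectral gaps of [Ne, MR]. Improving Weyl's law through non-recurrence is the method of [DG, Vo]. The growing solution uses resonance overlap in the sense of Chirikov [Chi]. Related devices for pumping energy appear in [Tu] (adiabatic cycles) and [Cha] (successive resonant transitions). The staircase criterion and its use at singular fibres appear to be new.

Our applications have two effective degrees of freedom, and they do not contain the higher-dimensional results of [BL]. We do not decide the case $b=1$ of Theorem 3.4.

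# Part I. Statements

## 2. Main results

### 2.1 Approximate integrals

Let $(M,g)$ be a closed connected Riemannian manifold. Let $H_0=-\Delta_g+q_0$, with $q_0$ smooth and real. Adding a constant, we assume $H_0\ge1$, and we put $K=H_0^{1/2}$ and $\|\psi\|_s=\|K^s\psi\|_{L^2}$.

We write $\Psi^m$ for the pseudodifferential operators with symbols in $S^m_{1,0}$. A *perturbation of order $b$* is a family $V\in C^\infty_b(\mathbb R;\Psi^b)$ of symmetric operators. For $b\le1$ the propagator of (1.1) is unitary and preserves every $H^s$ (see [MR]).

**Definition 2.1.** An *approximate integral* is a symmetric $A\in\Psi^1$ such that $[H_0,A]\in\Psi^0$.

Such an $A$ is essentially self-adjoint, and $e^{i\tau A}$ preserves every $H^s$.

**Remark 2.2.** Every smooth first integral $F:S^*M\to\mathbb R$ of the geodesic flow yields an approximate integral. Take $A$ symmetric and classical, with principal symbol $|\xi|F$ and zero subprincipal symbol. The subprincipal symbol of $H_0$ is zero too. Hence the principal and subprincipal symbols of $[H_0,A]$ both vanish.

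**Definition 2.3.** A positive measure $\nu$ on $\mathbb R^2$ is a *counting measure* for $(A,H_0)$ if
$$\|1_S(A)1_I(H_0)\|^2\le\nu(S\times I)$$
for all intervals $S,I$.

One example is $\nu_{HS}(S\times I)=\|1_S(A)1_I(H_0)\|_{HS}^2$. If $A$ and $H_0$ commute, another is the measure which counts the joint spectrum without multiplicity.

### 2.2 The statement

**Assumption S.** There are a counting measure $\nu$ and $\sigma\in(0,1]$ with the following property. For each large $\lambda$ there is an interval $W\subset[3\lambda^2,6\lambda^2]$, of length $L\ge\lambda^\sigma$, such that
$$
\nu(S\times W)\le\lambda^{-\sigma}L\qquad\text{for every interval $S$ of length $L$.}
$$

**Theorem 2.4.** *Let $A$ be an approximate integral satisfying Assumption S, and let $V$ be a perturbation of order $b<\sigma$. Then, for all $s,\varepsilon>0$,*
$$
\|\mathcal U(t,t_0)\psi\|_s\le C_{s,\varepsilon}\big(\|\psi\|_s+\langle t-t_0\rangle^\varepsilon\|\psi\|_0\big). \tag{2.1}
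$$

## 3. Applications

### 3.1 Application 1: integrable surfaces

**Theorem 3.1.** *Let $(M,g)$ be a closed connected real analytic surface. Suppose that its geodesic flow has a nonconstant real analytic first integral on $S^*M$. Then there is $b_0>0$ such that (2.1) holds for every perturbation of order $b<b_0$. In particular, it holds for every real $V\in C_b^\infty(\mathbb R\times M)$.*

This covers all ellipsoids, all analytic surfaces of revolution and all analytic Liouville surfaces. It also covers metrics whose integral has higher degree in the momenta, such as those of Kovalevskaya and Goryachev–Chaplygin type (see [BF]).

The theorem is deduced from a statement for smooth surfaces. Let $\phi_t$ be the geodesic flow on $S^*M$, which we endow with the Sasaki metric.

**Assumption D.** There are a smooth first integral $F$ and constants $\gamma\in(0,1]$ and $N_0>0$ such that, for all large $T$:

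1. $\operatorname{vol}\{|F-c|\le 1/T\}\le T^{-\gamma}$ for every $c\in\mathbb R$.
2. Let $\mathcal N_T$ be the set of $x$ such that either $|dF(\phi_tx)|\le T^{-N_0}$ for some $|t|\le T$, or $\operatorname{dist}(\phi_tx,x)\le T^{-N_0}$ for some $1\le|t|\le T$. Then the $T^{-N_0}$-neighbourhood of $\mathcal N_T$ has volume at most $T^{-\gamma}$.

**Theorem 3.2.** *Let $M$ be a smooth surface satisfying Assumption D. Let $A\in\Psi^1$ be symmetric with principal symbol $|\xi|F$. Then $\nu_{HS}$ satisfies Assumption S.*

### 3.2 Application 2: the rigid body

**Corollary 3.3.** *The conclusion of Theorem 3.1 holds on $SO(3)$ with any left-invariant metric.*

### 3.3 Application 3: tori of revolution

Let $g=f(x)(dx^2+dy^2)$, with $x\in\mathbb R/2p\mathbb Z$ and $y\in\mathbb R/2\pi\mathbb Z$. Assume that $f$ is smooth and even. Assume also that its only critical points are a nondegenerate minimum $f(0)=1$ and a nondegenerate maximum at $x=p$. Up to a homothety, every circular torus in $\mathbb R^3$ has this form.

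**Theorem 3.4.** *For this metric the following hold.*

*(i) The estimate (2.1) holds for every perturbation of order $b<1$.*

*(ii) For every $b>1$ there are a perturbation of order $b$, a smooth solution of (1.1) and $c_0>0$ such that $\|\psi(t)\|_s\ge c_s\,t^{c_0s}$, with $c_s>0$, for all $s>0$ and $t\ge0$.*

# Part II. Proofs

## 4. Analytic part

We may assume $0\le b\le1$. Operators now depend on a large parameter $\lambda$. We write $B\approx0$ if $\|B\|\le C_N\lambda^{-N}$ for all $N$, uniformly in time. Fix $\eta>0$ and put
$$\Lambda=\lambda^{b+\eta}.$$
Fix also an even real Schwartz function $\rho$ such that $\hat\rho$ is supported in $(-1,1)$ and equals 1 near 0.

### 4.1 Local operators

**Definition 4.1.** A family $B=B_\lambda(t)$ of bounded operators is *local*, written $B\in\mathcal B$, if the following holds for $D=A$ and for $D=K$. The map $(t,\tau)\mapsto e^{i\tau D}B(t)e^{-i\tau D}$ is smooth in norm, and each of its derivatives is bounded uniformly in $\lambda,t,\tau$.

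The class $\mathcal B$ is a $*$-algebra, stable under exponentials. It contains the bounded families in $C_b^\infty(\mathbb R;\Psi^0)$, because commutation with an element of $\Psi^1$ preserves $\Psi^0$.

**Lemma 4.2.** *(i) The operator $e^{i\tau H_0}$ is local, with bounds polynomial in $\tau$.*

*(ii) If $B\in\mathcal B$, $D\in\{A,K\}$ and $\operatorname{dist}(S,S')\ge d\ge1$, then $\|1_S(D)B1_{S'}(D)\|\le C_kd^{-k}$ for all $k$.*

*Proof.* (i) Only $D=A$ needs an argument. Since $[H_0,A]\in\Psi^0$, the difference $e^{i\tau'A}H_0e^{-i\tau'A}-H_0$ is bounded and smooth in $\tau'$. By Duhamel's formula, the $k$-th derivative in $\tau'$ of $e^{i\tau'A}e^{i\tau H_0}e^{-i\tau'A}$ is $O(\langle\tau\rangle^k)$.

(ii) Let $B'=\int\rho(\tau)e^{i\tau D/d}Be^{-i\tau D/d}d\tau$. The support of $\hat\rho$ gives $1_S(D)B'1_{S'}(D)=0$. All moments of $\rho$ of positive order vanish, so Taylor's formula gives $\|B-B'\|\le C_kd^{-k}$. ∎

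### 4.2 The normal form

**Definition 4.3.** An operator is *in normal form* if its matrix elements vanish between eigenfunctions of $H_0$ whose eigenvalues differ by more than $\Lambda$.

Take $\zeta\in C_c^\infty((-1,20))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[0,16]$. Put
$$
V_\lambda=\zeta(H_0/\lambda^2)\,V\,\zeta(H_0/\lambda^2)\in\lambda^b\mathcal B .
$$
Let $\mathcal H_\lambda$ be the range of $1_{H_0\le20\lambda^2}$. Its dimension is polynomial in $\lambda$.

**Lemma 4.4.** *For every $n$ there is a unitary family $U\in\mathcal B$ which conjugates $H_0+V_\lambda$ to $H_0+Z+R$, where $Z\in\lambda^b\mathcal B$ is in normal form and $R\in\lambda^{b-n\eta}\mathcal B$. The operators $Z$ and $R$ are symmetric and vanish on $\mathcal H_\lambda^\perp$.*

*Proof.* For $n=0$ take $Z=0$ and $R=V_\lambda$. Given $Z$ and $R$ at step $n$, set $R_\tau=e^{i\tau H_0}Re^{-i\tau H_0}$ and
$$
R^\flat=\int\rho(\tau)R_{\tau/\Lambda}\,d\tau,\qquad G=\int\rho(\tau)\int_0^{\tau/\Lambda}R_{\tau'}\,d\tau'\,d\tau .
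$$
Then $R^\flat$ is in normal form and $i[H_0,G]=R^\flat-R$. Lemma 4.2(i) gives $R^\flat\in\lambda^{b-n\eta}\mathcal B$ and $G\in\lambda^{-(n+1)\eta}\mathcal B$.

The substitution $\psi=e^{iG}\psi'$ gives the Hamiltonian
$$
H_0+\int_0^1e^{-irG}(R^\flat-R)e^{irG}dr+e^{-iG}(Z+R)e^{iG}-ie^{-iG}\partial_te^{iG}.
$$
It equals $H_0+Z+R^\flat$ modulo $\lambda^{b-(n+1)\eta}\mathcal B$. ∎

### 4.3 From cuts to Sobolev bounds

**Definition 4.5.** A *cut* is a family of time-independent operators $Q$, defined for large $\lambda$ and satisfying $\|Q\|\le\lambda^C$, such that:

- $Q\,1_{H_0<3\lambda^2}=1_{H_0<3\lambda^2}$ and $Q\,1_{H_0>6\lambda^2}=0$;
- $[B,Q]\approx0$ for every local $B$ in normal form.

**Proposition 4.6.** *If a cut exists, then (2.1) holds.*

*Proof.* The operator $\tilde H_0=H_0\zeta(H_0/2\lambda^2)$ belongs to $\lambda^2\mathcal B$, is in normal form, and equals $H_0$ on $\mathcal H_\lambda$. Thus $[\tilde H_0,Q]\approx0$. Take matrix elements between eigenfunctions of $H_0$ and use $Q=Q1_{H_0\le6\lambda^2}$. This gives
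$$1_{7\lambda^2<H_0\le20\lambda^2}\,Q\approx0.$$

Fix $N$ and apply Lemma 4.4 with $n$ large. Let $\mathcal V$ be the propagator of $\tilde H_0+Z+R$. It preserves $\mathcal H_\lambda$, where it is the propagator of $H_0+Z+R$. Moreover $\|[\mathcal V,Q]\|\le C\lambda^{-N}|t-t_0|$. Hence
$$
\|1_{H_0>7\lambda^2}\mathcal V\,1_{H_0<3\lambda^2}\|=\|1_{7\lambda^2<H_0\le20\lambda^2}\mathcal VQ\,1_{H_0<3\lambda^2}\|\le C\lambda^{-N}\langle t-t_0\rangle .
$$
Apply Lemma 4.2(ii), with $D=K$, to $U$ and $U^*$. We find that the propagator $\mathcal U_\lambda$ of $H_0+V_\lambda$ satisfies
$$
\|1_{K>3\lambda}\,\mathcal U_\lambda\,1_{K\le\lambda}\|\le C_N\lambda^{-N}\langle t-t_0\rangle .
$$

The same lemma gives $(V-V_\lambda)1_{K\le3\lambda}\approx0$. Also, $\mathcal U_\lambda$ preserves $\mathcal H_\lambda$, on which $V-V_\lambda$ has norm $O(\lambda^b)$. Duhamel's formula therefore yields, for all $N$,
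$$
\|1_{K>3\lambda}\,\mathcal U\,1_{K\le\lambda}\|\le C_N\lambda^{-N}\langle t-t_0\rangle^2 .
$$
It follows that
$$
\|1_{K>3\lambda}\,\mathcal U\psi\|_0\le\|1_{K>\lambda}\psi\|_0+\min\big(1,C_N\lambda^{-N}\langle t-t_0\rangle^2\big)\|\psi\|_0 .
$$
Square this inequality, multiply by $\lambda^{2s}$ and sum over $\lambda=3^k$. For $N>s$ we obtain (2.1) with $\varepsilon=2s/N$. ∎

## 5. Geometric part and conclusion of the proof

We now construct a cut from Assumption S. Take $\eta=(\sigma-b)/4$, so that $\Lambda\lambda^{-\sigma}=\lambda^{-3\eta}$. Write $rI$ for the interval $I$ dilated by $r$ about its centre. Call a rectangle $S\times I$ *void* if $1_S(A)1_I(H_0)\approx0$.

The next lemma shows that a small power saving is enough to make a rectangle void.

**Lemma 5.1.** *If $|S|\ge\lambda^\eta$, $|I|\ge1$ and $\nu(2S\times2I)\le\lambda^{-\eta}$, then $S\times I$ is void, uniformly in $S$ and $I$.*

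*Proof.* Let $\mathfrak a(r)=\|1_{rS}(A)1_{rI}(H_0)\|$, and fix $1\le r<r'\le2$. Choose a bump function $0\le\chi\le1$, rescaled to $I$, which equals 1 on $rI$ and is supported in $r'I$.

By Fourier inversion and Lemma 4.2(i), $\chi(H_0)$ is local, uniformly in $I$. Lemma 4.2(ii) then gives
$$
1_{rS}(A)1_{rI}(H_0)=1_{rS}(A)\chi(H_0)1_{rI}(H_0)\approx1_{rS}(A)\chi(H_0)\cdot1_{r'S}(A)1_{rI}(H_0).
$$
Hence $\mathfrak a(r)\le\mathfrak a(r')^2+O(\lambda^{-\infty})$. Since $\mathfrak a(2)\le\lambda^{-\eta/2}$, finitely many iterations give any prescribed power of $\lambda^{-1}$. ∎

*Proof of Theorem 2.4.* For $j\in\mathbb Z$ let $S_j=[jL,(j+2)L]$. By Assumption S and averaging, we can choose $a_j\in[jL,(j+1)L)$ and $E_j\in\frac12W$ such that
$$
\nu\big([a_j-2\Lambda,a_j+2\Lambda]\times W\big)+\nu\big(2S_j\times[E_j-2\Lambda,E_j+2\Lambda]\big)\le C\Lambda\lambda^{-\sigma}.
$$
By Lemma 5.1, the rectangles
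$$
[a_j-\Lambda,a_j+\Lambda]\times\tfrac12W,\qquad S_j\times[E_j-\Lambda,E_j+\Lambda] \tag{5.1}
$$
are void. They are the vertical and horizontal parts of the staircase.

Let $J=\lceil\lambda^2\rceil+2$. Put $\Theta_j=1_{A\ge a_j}$ for $-J<j\le J$, and put $\Theta_{-J}=1$ and $\Theta_{J+1}=0$. With $P_j=1_{H_0\le E_j}$, define
$$
Q=\sum_{j=-J}^J(\Theta_j-\Theta_{j+1})P_j .
$$
The norm bound and the first property of a cut are immediate. If $B$ is local and in normal form, summation by parts gives
$$
[B,Q]=\sum_{j=-J+1}^J[B,\Theta_j](P_j-P_{j-1})+\sum_{j=-J}^J(\Theta_j-\Theta_{j+1})[B,P_j].
$$

In the first sum, $[B,\Theta_j]\approx[B,\Theta_j]1_{|A-a_j|\le\Lambda}$ by Lemma 4.2(ii). Moreover, $\pm(P_j-P_{j-1})$ is a spectral projector of $H_0$ inside $\frac12W$. So each term is negligible, by the first rectangle in (5.1).

In the second sum, $[B,P_j]=1_{|H_0-E_j|\le\Lambda}[B,P_j]$, because $B$ is in normal form. For $|j|<J$ the term is negligible, by the second rectangle in (5.1). For $j=\pm J$ we use $1_{|A|\ge\lambda^2}1_{H_0\le6\lambda^2}\approx0$, which follows from $\|A^k1_{H_0\le6\lambda^2}\|\le C_k\lambda^k$.

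There are polynomially many terms, so $Q$ is a cut. Proposition 4.6 concludes the proof. ∎

## 6. Proofs of the results on the applications

### 6.1 Proof of Theorem 3.2

Put $T=\lambda^\tau$, with $\tau>0$ small, and $L=\lambda/T$. Exponents denoted by $C$ do not depend on $\tau$. A function $w$ on $S^*M$ is *tame* if $\|w\|_{C^k}\le T^{C_k}$ for each $k$. Only finitely many $k$ will be used.

Fix a continuous linear quantization $w\mapsto\operatorname{Op}(w)$ by classical operators of order 0, with $\operatorname{Op}(1)=1$. We use the local Weyl bound in dimension two: for some $k_0$,
$$
\|\operatorname{Op}(w)1_{[r,r+1]}(K)\|_{HS}^2\le Cr\|w\|_{L^2}^2+C\|w\|^2_{C^{k_0}} . \tag{6.1}
$$
It follows from the singularity at time zero of the trace of $\operatorname{Op}(w)^*\operatorname{Op}(w)e^{itK}$; see [Hö, §29.1].

Let $\alpha$ be the Liouville form on $S^*M$ and $X$ the geodesic field. Where $dF\ne0$, let $\mathsf n=\nabla F/|\nabla F|^2\in\ker\alpha$.

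**Lemma 6.1.** *If $w$ is tame and supported outside $\mathcal N_T$, then $w\circ\phi_t$ is tame, uniformly for $|t|\le T$.*

*Proof.* Define $Y\in\ker\alpha$ by $\iota_Yd\alpha=dF$. It is invariant under the flow, and $|Y|=|dF|$. The field $[X,\mathsf n]$ is annihilated by $\alpha$ and by $dF$, so it equals $\varpi Y$ with $|\varpi|\le C|dF|^{-3}$.

In the frame $(X,Y,\mathsf n)$ the matrix of $d\phi_t$ is therefore unipotent. Its only off-diagonal entry is, up to sign, the integral of $\varpi$ along the orbit. So $\|d\phi_t\|\le T^C$ on every orbit segment of length at most $T$ along which $|dF|\ge T^{-N_0}$.

Each higher derivative of $\phi_t$ solves the linearized equation with a source polynomial in the lower ones. Variation of constants bounds it by a power of $T$. ∎

**Lemma 6.2.** *Let $w$ be as in Lemma 6.1, and let $W=[r^2,r^2+L]\subset[3\lambda^2,6\lambda^2]$. Then*
$$
\|\operatorname{Op}(w)1_W(H_0)\|_{HS}^2\le CL\|w\|_{L^2}^2+T^C\lambda^{2/3}.
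$$

*Proof.* Let $B=\operatorname{Op}(w)$. Choose a Schwartz function $h\ge0$ with $h\ge1$ on $[0,1]$ and $\operatorname{supp}\hat h\subset[-1,1]$. The left side is at most $\operatorname{tr}\big(B^*B\,h(T(K-r))\big)$.

Use a fixed cutoff on the Fourier side to write $h(T\,\cdot)=h_0+h_1$, where $\hat h_0$ is supported in $|t|\le2$ and $\hat h_1$ in $1\le|t|\le T$. Then
$$|h_0(\xi)|\le CT^{-1}\langle\xi\rangle^{-4},\qquad |h_1(\xi)|\le C\langle\xi\rangle^{-4},\qquad \|\hat h_1\|_{L^1}\le C.$$
By (6.1), the contribution of $h_0$ is at most $CL\|w\|_{L^2}^2+T^C$.

Write $|w|^2=\sum_iw_iw_i'$, with at most $T^C$ terms. Here $w_i$ and $w_i'$ are tame, $\operatorname{supp}w_i\subset\operatorname{supp}w$, and $\operatorname{supp}w_i\cup\operatorname{supp}w_i'$ has diameter less than $T^{-N_0}$. The operator $K^{-1}h_1(K-r)$ has bounded trace norm, by (6.1). So the contribution of $h_1$ is $\sum_i\operatorname{tr}G_i+O(T^C)$, where
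$$
G_i=\operatorname{Op}(w_i')\,h_1(K-r)\operatorname{Op}(w_i).
$$

Differentiating $e^{-itK}\operatorname{Op}(w_i\circ\phi_t)e^{itK}$ and using Lemma 6.1, we get
$$\big\|\big(e^{itK}\operatorname{Op}(w_i)-\operatorname{Op}(w_i\circ\phi_t)e^{itK}\big)K\big\|\le T^C\qquad(|t|\le T).$$
For $1\le|t|\le T$, the functions $w_i'$ and $w_i\circ\phi_t$ have disjoint supports. Hence $\|G_iK\|\le T^C$, and the $n$-th singular value of $G_i$ is at most $T^Cn^{-1/2}$.

It is also at most $T^C(\lambda/n)^2$. Indeed, $K$ has at most $C\lambda\xi^2$ eigenvalues within distance $\xi\ge1$ of $r$. Using the first bound for $n\le\lambda^{4/3}$ and the second for larger $n$, we obtain $|\operatorname{tr}G_i|\le T^C\lambda^{2/3}$. ∎

*Proof of Theorem 3.2.* By Assumption D there is a tame function $0\le e\le1$, equal to 1 near $\mathcal N_T$, with $\|e\|_{L^2}^2\le T^{-\gamma}$. Sum (6.1) over the dyadic range and average over disjoint windows. This gives a window $W=[r^2,r^2+L]$ with
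$$
\|\operatorname{Op}(e)1_W(H_0)\|_{HS}^2\le CLT^{-\gamma}+T^C .
$$

Let $S$ have length $L$ and centre $a$. Take $\chi\in C_c^\infty((-1,1))$ equal to 1 near 0, and write
$$
1=e+w_1+(F-a/r)w_2,\qquad w_1=(1-e)\,\chi\big(T^{1/2}(F-a/r)\big).
$$
The functions $w_1$ and $w_2$ are tame, uniformly in $a$, and are supported outside $\mathcal N_T$. They satisfy $\|w_1\|_{L^2}^2\le CT^{-\gamma/2}$ and $\|w_2\|_{L^2}^2\le CT$.

By the symbolic calculus,
$$
\operatorname{Op}\big((F-a/r)w_2\big)1_W(H_0)=r^{-1}(A-a)\operatorname{Op}(w_2)1_W(H_0)+O(T^C/\lambda),
$$
where the error has rank $O(\lambda)$. Also $\|1_S(A)r^{-1}(A-a)\|\le1/T$. Applying Lemma 6.2 to $w_1$ and $w_2$, we obtain
$$
\nu_{HS}(S\times W)\le CLT^{-\gamma/2}+T^C\lambda^{2/3}.
$$
For $\tau$ small, this is Assumption S with $\sigma=\gamma\tau/3$. ∎

### 6.2 Proof of Theorem 3.1

By Remark 2.2 and Theorem 2.4, it suffices to show that $\nu_{HS}$ satisfies Assumption S.

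Suppose first that $\phi_{T_0}=\mathrm{id}$ for some $T_0>0$. Then the eigenvalues of $K$ lie within $o(1)$ of an arithmetic progression [DG, CdV]. So we can take $W$ in a spectral gap, with $L=\lambda^{1/2}$ and $\sigma=1/2$.

From now on the flow is not periodic. By Theorem 3.2, it suffices to verify Assumption D. The general facts on subanalytic sets used below can be found in [DM].

**Sublevel sets.** At every point some derivative of $F$ of positive order is nonzero. Compactness and the one-dimensional sublevel estimate give $\gamma_0>0$ such that
$$
\operatorname{vol}\{|F-c|\le\xi\}\le C\xi^{\gamma_0}\qquad\text{for all }c\in\mathbb R,\ \xi>0. \tag{6.2}
$$

**Actions.** Consider a family of regular invariant tori $\mathbb T_c\subset\{F=c\}$. The forms $\alpha$ and $\beta=\iota_{\mathsf n}d\alpha$ are closed on $\mathbb T_c$. They satisfy $\alpha(X)=1$ and $\beta(X)=0$, and $\alpha\wedge\beta$ is an invariant area form.

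Let $I(c)\in\mathbb R^2$ be the periods of $\alpha$ on a basis of cycles. The function $I$ is analytic, and the periods of $\beta$ are $I'(c)$. Taking primitives of $(\alpha,\beta)$ as coordinates, we get
$$
\mathbb T_c=\mathbb R^2/\{(m\cdot I,\ m\cdot I'):m\in\mathbb Z^2\},\qquad X=(1,0),\qquad \operatorname{area}\mathbb T_c=|I\wedge I'|\ne0. \tag{6.3}
$$
By Lemma A.1 below, $I'\wedge I''$ does not vanish identically on any family.

**Polynomial bounds.** By Hardt's theorem, there is a finite set $\Sigma\subset\mathbb R$, containing the critical values, outside which $F$ is a subanalytically trivial fibration. So there are finitely many families of tori, and their cycles can be chosen to depend subanalytically on $c$.

We use the following theorem [CLR, CM]. Let a globally subanalytic function be integrable in some of its variables. Then its integral is a polynomial in globally subanalytic functions of the remaining variables and their logarithms.

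By Puiseux's theorem, on each side of $c_*\in\Sigma$ the components of $I$ are therefore finite sums
$$\sum_ku_k\big(|c-c_*|^{1/n}\big)\log^k|c-c_*|,$$
with $u_k$ meromorphic at 0. Such sums form a ring which is closed under differentiation. Each nonzero element is asymptotic to a constant times a power of $|c-c_*|$ times a power of its logarithm.

In particular $I'\wedge I''$ has finitely many zeros, which we add to $\Sigma$. Using also Łojasiewicz's inequality, we obtain, where $\operatorname{dist}(c,\Sigma)\ge1/T$,
$$
|I|+|I'|+|I''|\le T^C,\qquad |I\wedge I'|,\ |I'|,\ |I'\wedge I''|,\ \min_{\mathbb T_c}|dF|\ge T^{-C}. \tag{6.4}
$$

**Recurrence.** Take $N_0$ large. The constants $C$ below do not depend on it. Let $x\in\mathcal N_T$ and $c=F(x)$, with $\operatorname{dist}(c,\Sigma)\ge1/T$.

By (6.4), the first alternative in the definition of $\mathcal N_T$ is impossible. So $\operatorname{dist}(\phi_tx,x)\le T^{-N_0}$ for some $1\le|t|\le T$. By the implicit function theorem, these two points are joined in $\mathbb T_c$ by a path of length $O(T^{-N_0})$. Closing the orbit with this path gives a class $m$ with
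$$
\tfrac12\le|m\cdot I(c)|\le T+1,\qquad|m\cdot I'(c)|\le T^{C-N_0}.
$$
Hence $0<|m|\le T^C$, by (6.4).

The argument of the vector $I'(c)$ has derivative between $T^{-C}$ and $T^C$ in absolute value. So, for each $m$, the second inequality confines $c$ to at most $T^C$ intervals of length $T^{C-N_0}$.

Thus $F(\mathcal N_T)$ is covered by $O(1)$ intervals of length $2/T$ and by $T^C$ intervals of length $T^{C-N_0}$. For $N_0$ large, (6.2) gives Assumption D with any $\gamma<\min(\gamma_0,1)$. ∎

### 6.3 Proof of Corollary 3.3

In a suitable basis, $H_0=1+\sum a_iL_i^2$, where $a_i>0$ and the $L_i$ are the angular momenta. The operator $A=(1+\sum L_i^2)^{1/2}$ commutes with $H_0$. Let $\nu$ count their joint spectrum without multiplicity.

Every irreducible representation of $SO(3)$ occurs in $L^2(S^2)$. So the operators given by the same formulas on $S^2$ have the same joint spectrum.

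On $S^2$, after conjugation by a positive function, $H_0$ has the form $-\Delta_{g'}+q_0$ with $g'$ analytic. The symbol of $A$ is an analytic first integral. It is nonconstant on the unit cosphere bundle unless $a_1=a_2=a_3$, in which case the flow is periodic.

By Section 6.2, the measure $\nu_{HS}$ of the pair on $S^2$ satisfies Assumption S. Since $\nu\le\nu_{HS}$, so does $\nu$, and Theorem 2.4 applies on $SO(3)$. ∎

### 6.4 Proof of Theorem 3.4(i)

Take $A=D_y$. In the sector $D_y=m$, the operator $-\Delta_g$ acts as $L_m$, where $L_\mu=f^{-1}(D_x^2+\mu^2)$. For an energy $r^2$, put
$$
u=\frac\mu r,\qquad z=\big||\mu|-r\big|,\qquad\mathcal A(\mu,r)=r\,a(u),\qquad a(u)=\frac1\pi\int_0^p(f-u^2)_+^{1/2}dx .
$$
The separatrix is $z=0$. The function $a$ is even, and it is smooth on $\{u^2\le f(p),\ |u|\ne1\}$. At $u=1$ it has the usual singularity $\kappa(u-1)\log|u-1|$, with $\kappa>0$. Thus
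$$
|a'|=\kappa\log(r/z)+O(1),\qquad|a''|\le Cr/z,\qquad c\le\partial_r\mathcal A=a-ua'\le C+C|\log(r/z)|. \tag{6.5}
$$

Let $0\le b<1$, $\delta=(1-b)/5$ and $\eta=\delta/10$. A *chain* is a sequence of joint eigenvalues $(m_i,r_i^2)$ such that $|m_{i+1}-m_i|\le\lambda^\eta$ and $|r_{i+1}^2-r_i^2|\le\Lambda$.

Suppose that no chain joins $\{H_0<3\lambda^2\}$ to $\{H_0>6\lambda^2\}$. Let $Q$ project onto the joint eigenspaces that can be reached by chains from the first set. By Lemma 4.2(ii), $Q$ is a cut, and Proposition 4.6 applies.

It therefore suffices to exclude a chain of distinct points, with $r_i\simeq\lambda$, along which $r^2$ goes from at most $4\lambda^2$ to at least $5\lambda^2$. Such a chain has at least $\lambda^{1+4\delta}$ points, and $|r_{i+1}-r_i|\le\lambda^{-4\delta}$.

By Lemma B.1(ii) and (6.5), at most $C\lambda^{1+2\delta}\log\lambda$ joint eigenvalues have $r\simeq\lambda$ and $z\le\lambda^{2\delta}$. So some point of the chain has $z>\lambda^{2\delta}$. Consider the maximal subchain around this point on which $z\ge\lambda^\delta$.

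On this subchain, Lemma B.1(i) gives integers $l_i=4\mathcal A(m_i,r_i)+O(\lambda^{-\delta})$. By (6.5), $a'$ varies by $O(\lambda^{\eta-\delta})$ between consecutive points, and
$$
l_{i+1}-l_i=4a'(u_i)(m_{i+1}-m_i)+O(\lambda^{-\delta/2}).
$$
During a run of steps with $m$ constant, $l$ is constant, so $r$ varies by $O(\lambda^{-\delta})$ in total. At any other step, the fraction $(l_{i+1}-l_i)/(m_{i+1}-m_i)$ is within $O(\lambda^{-\delta/2})$ of $4a'(u_i)$.

Distinct fractions with denominators at most $\lambda^\eta$ differ by at least $\lambda^{-2\eta}$. Hence all these fractions equal one number $\varrho$. If there are none, take for $\varrho$ the value of $4a'$ at any point of the subchain.

It follows that $4a'=\varrho+o(1)$ on the interval spanned by the $u_i$, and that $l_i-\varrho m_i$ is constant. The first fact and (6.5) give $z\ge c\lambda^{2\delta}$ throughout, so the subchain is the whole chain. The second fact says that
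$$r_i\big(4a(u_i)-\varrho u_i\big)=\text{const}+o(1).$$
The function $4a(u)-\varrho u$ has derivative $o(1)$ on this interval, and it is bounded below by a positive constant, by (6.5). So $r_i$ is constant up to a factor $1+o(1)$, a contradiction. ∎

### 6.5 Proof of Theorem 3.4(ii)

We may assume $1<b<2$, and we put $\delta=(b-1)/3$. We work with functions odd in $x$; all our perturbations preserve parity. They will have order at most 1 on each bounded time interval, so the propagator exists.

Let $E_n(\mu)$, $n\ge1$, be the eigenvalues of $L_\mu$ on odd functions, and let $\varphi_{n,\mu}$ be real normalized eigenfunctions. Put $e_{m,n}=(2\pi)^{-1/2}\varphi_{n,m}(x)e^{imy}$.

**Lemma 6.3.** *Let $m$ be large, and let the integers $n,j$ satisfy*
$$|n-a(1)m|\le m^\delta,\qquad \big|j-(1-\tfrac32\delta)\kappa\log m\big|\le2.$$
*Then there is a perturbation, supported in a time interval of length $m^C$, whose propagator exchanges $e_{m,n}$ and $e_{m+1,n-j}$ up to phases and $L^2$ errors at most $m^{-2}$. Its seminorms in $C_b^\infty(\mathbb R;\Psi^b)$ are bounded independently of $m,n,j$. At intermediate times, both solutions stay within $m^{-2}$ of the sum of the sectors $D_y=m$ and $D_y=m+1$.*

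*Proof.* **Step 1: a resonance.** Put $r(\mu)=E_n(\mu)^{1/2}$. The continuous function $\mu-r(\mu)$ is negative at 0 and tends to $+\infty$. Choose an interval $[\mu_1,\mu_2]$ on which it goes from $m^\delta$ to $m^{2\delta}$ and stays between these values.

On this interval $r\ge r(0)\ge cn$, so Lemma B.1(ii) gives $n=\mathcal A(\mu,r)+O(1)$. By (6.5), it follows that $|\mu-m|\le m^{3\delta}=m^{b-1}$. The same two facts give
$$
n-\#\{k:E_k(\mu+1)\le r^2\}=\kappa\log\frac m{\mu-r}+O(1).
$$
The right side exceeds $j$ at $\mu_1$ and is less than $j$ at $\mu_2$. By continuity there is $\theta$, with $|\theta|\le m^{b-1}$, such that
$$E:=E_n(m+\theta)=E_{n-j}(m+1+\theta).$$

**Step 2: reaching the resonance.** Let $\Xi$ be a fixed smooth function of $-\Delta_g/m^2$, equal to 0 near 0 and to 1 on $[1/(4f(p)),\infty)$. For $|\theta'|\le m^{b-1}$, the operators
$$
V_{\theta'}=\Xi\,f^{-1}(2\theta'D_y+\theta'^2)\,\Xi
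$$
are uniformly bounded in $\Psi^b$. In each sector $D_y=m'\ge m/2$ we have $\Xi=1$, so $-\Delta_g+V_{\theta'}$ acts there as $L_{m'+\theta'}$.

Move $\theta'$ smoothly from 0 to $\theta$ in time $T$. For each of the two eigenfunctions $\varphi$, with eigenvalue $E(\mu)$, consider
$$e^{-i\int E\,dt}\big(\varphi+i\dot\theta'(L_\mu-E(\mu))^{-1}\partial_\mu\varphi\big).$$
The gaps are at least $cm^{-2}$, by Lemma B.2(i). So this function solves the equation up to $O(m^C/T^2)$, and the eigenfunctions are transported with error $O(m^C/T)$.

**Step 3: isolating the two levels.** Keep $\theta$ fixed and switch on
$$
h\,(D_y-m)(D_y-m-1)\,\zeta\big(-\Delta_g/(C_1m^2)\big),\qquad0\le h\le m^{-2}.
$$
This operator is uniformly bounded in $\Psi^0$ and vanishes in the sectors $m$ and $m+1$.

In the sectors $m-1$ and $m+2$ there are $O(m)$ eigenvalues below $E+1$. Their normalized eigenvectors have $\langle-\Delta_g\rangle\le Cm^2$. So, for $C_1$ large, these eigenvalues increase in $h$ with speed at least 1. We can therefore choose $h$ so that they all stay at distance at least $m^{-4}$ from $E$. Call the resulting Hamiltonian $H_1$.

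**Step 4: the exchange.** Let $P$ project onto the span of the two transported states, and let $B=w(x)\cos y$, with $w$ from Lemma B.2(ii). Then $PBP$ is off-diagonal, with entry $\omega\ge cm^{-2}$.

The range of $(1-P)BP$ lies in the sectors $m-1,\dots,m+2$. By Step 3 and Lemma B.2(i), the operator $G=(H_1-E)^{-1}(1-P)BP$ has norm at most $m^C$.

Add the potential $\epsilon(t)B$, where $\epsilon(t)=\frac{\pi}{2\omega T}\chi(t/T)$, $\chi\in C_c^\infty((0,1))$ and $\int\chi=1$. The equation $i\dot v=\epsilon PBv$ on the range of $P$ exchanges the two states exactly. The function $e^{-iEt}(v-\epsilon Gv)$ solves the full equation with residual
$$e^{-iEt}\big(-i\partial_t(\epsilon Gv)+\epsilon^2BGv\big)=O(m^C/T^2).$$
So the exchange takes place with error $O(m^C/T)$.

Finally, undo Steps 3 and 2, and take for $T$ a large power of $m$. ∎

*End of the proof.* Let $n_m=\lfloor a(1)m\rfloor$ and $j=\lfloor(1-\frac32\delta)\kappa\log m\rfloor$. Two exchanges, with $j$ and with $j+1$, give
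$$
e_{m,n}\longmapsto e_{m+1,n-j}\longmapsto e_{m,n+1}.
$$
Repeat this pair until $n=n_{m+1}+j$, then make one more exchange. This carries $e_{m,n_m}$ to $e_{m+1,n_{m+1}}$ in $O(\log m)$ exchanges.

Concatenate these perturbations for all $m\ge m_0$, and start from $e_{m_0,n_{m_0}}$. By unitarity, the accumulated error is at most $C\sum_{m\ge m_0}m^{-2}\log m$. This is less than $1/2$ for $m_0$ large.

Stage $m$ ends before time $m^{C+2}$. During this stage $\|1_{D_y\ge m}\psi(t)\|_0\ge1/2$, so $\|\psi(t)\|_s\ge c_sm^s\ge c_s\,t^{s/(C+2)}$. ∎

## Appendix A. Families with constant frequency ratio

**Lemma A.1.** *In the setting of Theorem 3.1, suppose that $I'\wedge I''\equiv0$ on some family of regular tori. Then $\phi_{T_0}=\mathrm{id}$ for some $T_0>0$.*

*Proof.* On such a family $I'$ has constant direction. Hence, for each $m\in\mathbb Z^2$,
$$
m\cdot I'(c)/\operatorname{area}\mathbb T_c\quad\text{does not depend on }c. \tag{A.1}
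$$
Suppose that one of the tori carries a closed orbit, of class $m$. Then $m\cdot I'\equiv0$. By (6.3), $\phi_{T_0}=\mathrm{id}$ on an open set, with $T_0=m\cdot I$. By analyticity this holds everywhere. We assume that the flow is not periodic and derive a contradiction.

**Step 1: continuing the family.** Let $\mathcal S$ be the set of points near which $F$ cannot be written as $c\pm v^k$, with $v$ analytic and $dv\neq0$. It is closed and invariant.

Stratify the critical levels. On each two-dimensional stratum, the vanishing order of $F-c$ is constant outside a subanalytic set of dimension at most 1. Hence $\mathcal S$ has finite length, and so it is a finite union of closed orbits.

Let $\mathcal K$ be the union of the connected components of level sets which meet $\mathcal S$. Let $\Omega$ be the component of $S^*M\setminus\mathcal K$ containing our family.

The set $\Omega$ is foliated by compact components of level sets. Near each leaf, after passing to a double cover if necessary, $v$ is a regular analytic first integral. So the actions are analytic in $v$, and the identity $I'\wedge I''\equiv0$ propagates through $\Omega$. By the first paragraph, $\Omega$ contains no closed orbit.

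**Step 2: each orbit $\Gamma\subset\mathcal S\cap\partial\Omega$ is isolated in its level set.** Suppose not. Let $D$ be a small analytic disc transverse to $\Gamma$ at a point $x_*$. The curve $\{F=F(x_*)\}$ divides $D$ into finitely many sectors, and one of them, $\mathcal V$, lies in $\Omega$. Some iterate $\Phi$ of the return map preserves the germ of $\mathcal V$ at $x_*$.

The function $F$ has no critical points in $\mathcal V$. On $\partial D\cap\overline{\mathcal V}$ it takes each value $c\in F(\mathcal V)$ close to $F(x_*)$ exactly twice. So $\mathcal V\cap\{F=c\}$ is a single arc $\ell_c\subset\mathbb T_c$, on which $\beta$ does not vanish.

For $x\in\mathcal V$ near $x_*$, follow the orbit from $x$ to $\Phi(x)$ and return along $\ell_c$. The class $m$ of this loop does not depend on $x$. By (A.1),
$$\int_{\Phi(x)}^x\beta=\kappa_0\operatorname{area}\mathbb T_c$$
for a constant $\kappa_0$. We have $\kappa_0\ne0$, since $x$ is not periodic.

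As $x\to x_*$, an arbitrarily large number $N$ of iterates of $x$ stay near $x_*$. So $\int_{\ell_c}|\beta|\ge N|\kappa_0|\operatorname{area}\mathbb T_c$.

On the other hand, the flow box over $D$ of some fixed height $t_1>0$ is embedded. This gives $t_1\int_{\ell_c}|\beta|\le\operatorname{area}\mathbb T_c$, a contradiction.

**Step 3: conclusion.** Let $\mathcal K_0$ be a component of $\mathcal K$ which meets $\partial\Omega$. The set $\mathcal K_0\cap\partial\Omega$ is closed, and it is relatively open in $\mathcal K_0$ at each point outside $\mathcal S$. Since $\mathcal K_0$ is connected and meets $\mathcal S$, this set meets $\mathcal S$. By Step 2, $\mathcal K_0$ is a single closed orbit.

Thus $\partial\Omega$ is a finite union of circles, which cannot disconnect $S^*M$. So $S^*M=\Omega\cup\partial\Omega$ has finitely many closed orbits.

But every closed Riemannian surface has infinitely many closed geodesics. This is classical when the fundamental group is infinite, and it is the theorem of Bangert and Franks [Ba, Fr] otherwise. ∎

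## Appendix B. The separated equation

We keep the notation of Sections 6.4 and 6.5, with $\mu\ge0$. The eigenvalue equation is $Y''+qY=0$ on $[0,p]$, where $q=r^2f-\mu^2$ is increasing. Odd and even eigenfunctions correspond to Dirichlet and Neumann conditions.

**Lemma B.1.** *Let $r$ and $z$ be large.*

*(i) If $r^2$ is an eigenvalue of $L_\mu$, then $\operatorname{dist}(4\mathcal A,\mathbb Z)\le C/z$.*

*(ii) If $z\le cr$, then the number of eigenvalues at most $r^2$ of each parity is $\mathcal A+O(1)$.*

*Proof.* Let $Y$ satisfy the boundary condition at 0. On an interval where $q>0$, the Liouville–Green approximation [Ol, Ch. 6] shows that the phase of $Y$ advances by $\int\sqrt q$, with error
$$O\Big(\int\big(q'^2q^{-5/2}+|q''|q^{-3/2}\big)dx\Big).$$
If $\mu<r$, then $q\simeq r^2(z/r+x^2)$ on $[0,p]$, and this error is $O(1/z)$.

Suppose next that $\mu>r$ and that the turning point $x_0$ is at most $p/2$. Then $rx_0^2\simeq z$. On $[3x_0/2,p]$ we have $q\simeq r^2x^2$, and the error is again $O(1/z)$.

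For $|\xi|\le1/2$, the substitution $x=x_0(1+\xi)$ gives $Y_{\xi\xi}+(rx_0^2)^2\tilde q\,Y=0$. Here $\tilde q$ is bounded in $C^\infty$, $\tilde q(0)=0$ and $\tilde q'\ge c$. So the Airy approximation [Ol, Ch. 11] applies uniformly, with large parameter $rx_0^2$.

We have $YY'\ge0$ on $[0,x_0]$. Hence the component of $Y$ which grows into the forbidden region is exponentially small. The phase at $p$ is therefore $\pi\mathcal A+\pi/4+O(1/z)$.

In both cases the boundary condition at $p$ gives (i), and Sturm's oscillation theorem gives (ii).

If $x_0>p/2$, then (i) is the Bohr–Sommerfeld rule for the single well $r^{-2}D_x^2-f$. It reads $2\mathcal A\in\mathbb Z+\frac12+O(1/r)$, uniformly down to the nondegenerate bottom of the well [HR]. ∎

**Lemma B.2.** *(i) The distance from $E_n(\mu)$ to the other odd eigenvalues is at least $c/(1+E_n(\mu))$.*

*(ii) Suppose that $r^2=E_n(\mu)=E_{n'}(\mu+1)$ is large and $z\le cr$. Then there is an even real function $w$, with bounds in $C^\infty$ independent of $n,n',\mu$, such that*
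$$\int w\,\varphi_{n,\mu}\,\varphi_{n',\mu+1}\,f\,dx\ge cr^{-2}.$$

*Proof.* Let $Y(0)=0$. The function $\mathcal E=Y'^2+q_+Y^2$ is nondecreasing on $[0,p]$. Indeed, $YY'\ge0$ where $q\le0$, and $\mathcal E'=q'Y^2$ where $q>0$. Hence $\max|Y|^2\le C\mathcal E(p)$.

(i) Define the angle $\vartheta$ continuously by $\tan\vartheta=Y(p)/Y'(p)$. As a function of $E=r^2$, it satisfies
$$\partial_E\vartheta=\frac{\int_0^pfY^2dx}{Y(p)^2+Y'(p)^2}\le C(1+E).$$
It increases by $\pi$ between consecutive eigenvalues, which proves (i).

(ii) On $[p/3,p]$ we have $q\simeq r^2$ and $\mathcal E'\le C\mathcal E$. So a normalized eigenfunction has $\mathcal E\ge c$ there.

On this interval, the Liouville–Green approximation writes the two eigenfunctions as $A_i(x)\big(\sin S_i+O(1/r)\big)$, $i=1,2$. Here $S_i'=\sqrt{q_i}$ and $A_i=c_iq_i^{-1/4}\ge c/r$. The difference $S_1-S_2$ has derivative
$$\frac{2\mu+1}{\sqrt{q_1}+\sqrt{q_2}}\simeq1,$$
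and its higher derivatives are bounded.

Take $w=\chi\cos(S_1-S_2)$, extended evenly, where $\chi\ge0$ is a fixed bump function in $(p/3,2p/3)$. In the product of the eigenfunctions, the term in $\cos(S_1-S_2)$ contributes at least a constant times $c_1c_2/r\ge cr^{-2}$. The term in $\cos(S_1+S_2)$, after an integration by parts, and the remainders are smaller by a factor $O(1/r)$. ∎
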